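# Convergence of Homotopic Lobe Dynamics to the Topological Entropy Without an Equatorial Heteroclinic Curve

Claude

*Autonomous unpublished manuscript*

## Abstract

Finite pieces of stable and unstable manifolds can force chaotic motion, and homotopic lobe dynamics (HLD) converts this forcing into a lower bound on topological entropy. For three-dimensional maps, the method originally required an equatorial heteroclinic curve. Arenson and Mitchell showed by examples how to proceed without one. The present work gives a general criterion for forcing and determines the limit of the bound as the manifolds grow. The deciding feature is a closed heteroclinic curve, which need not be equatorial. For a $C^1$-generic volume-preserving map of a closed 3-manifold there are only two possibilities. If the two-dimensional manifolds of two saddles meet in no closed curve, their stretching rates are zero at every stage. If they meet in one, the two rates converge to the maximal Lyapunov exponents of the map and of its inverse, and the larger converges to the topological entropy. The second case occurs exactly when the map has no dominated splitting. We also prove a lower bound with error $O(1/N)$ that needs no genericity and applies in $\mathbb R^3$.

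## 1. Introduction

The mixing of an incompressible fluid and the wandering of magnetic field lines are transport problems for three-dimensional (3D) volume-preserving maps [1, 2]. Such maps also serve as a model for the higher-dimensional phase spaces of chemical reactions. In these settings one can compute only finite pieces of invariant manifolds. It is therefore important to know how much of the long-time dynamics those pieces determine.

For two-dimensional (2D) maps this question has a long history. A finite portion of a tangle, called a *trellis*, forces further intersections [3, 4]. HLD [5] and the methods of Collins [6, 7] encode this forcing symbolically and give entropy bounds that improve as the trellis grows. These methods rest on the fact that crossing curves cut a surface into cells.

Crossing surfaces in 3D need not enclose anything. Maelfeyt, Smith and Mitchell [8] developed 3D HLD under the assumption that the 2D manifolds of two fixed points meet along an equatorial curve and bound a resonance zone. They obtained separate stretching rates for curves and for surfaces. Smith et al. [9] applied the method to a spherical vortex, and stated that its entropy converges to the full topological entropy as more of the tangle is included. Arenson and Mitchell [10] treated several trellises with no equatorial curve. They either restricted attention to part of the trellis or built a resonance zone from the manifolds of an invariant circle. Their results concern individual examples. To our knowledge, neither a general criterion for forcing nor a proof of convergence has been published in 3D.

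This paper supplies both, without using an equatorial curve, an invariant circle or a resonance zone.

- If the manifolds are transverse and meet in no closed curve, both stretching rates vanish (Theorem 1).
- One closed curve that surrounds the fixed point, or one of its transverse homoclinic points, makes the growing trellis force the entropy of every horseshoe related to that fixed point (Theorem 2).
- For generic volume-preserving maps, these two cases are exhaustive. In the second, the trellis recovers the entire topological entropy (Theorem 3).

The generic result relies on the perturbation theorems of Bochi and Bonatti [11] and of Buzzi, Crovisier and Fisher [12, 13]. Reference [12] shows that, generically and in the absence of domination, the entropy is a supremum over horseshoes. Those horseshoes are not tied to any trellis. Our task is to show that the trellis of two prescribed fixed points forces their entropy, and to identify the limit of each rate separately.

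Section 2 defines the rates. Sections 3–7 present five examples, each of which is a class of maps. Section 3 describes a configuration, called a cage, that forces entropy. Section 4 treats maps with no closed intersection curve. Section 5 builds cages from a single closed curve. Section 6 constructs an open set of maps with no equatorial curve. Section 7 combines these results for the generic map, and Sec. 8 concludes.

## 2. Preliminaries

### 2.1 Invariant manifolds attached to fixed points

Let $f$ be an orientation-preserving $C^1$ diffeomorphism of a connected, oriented Riemannian 3-manifold $M$ without boundary. Compactness and volume preservation are assumed only where stated. On a noncompact manifold, $h_{\rm top}$ means the supremum of the entropies on compact forward-invariant sets.

As in Ref. [10], $f$ has two hyperbolic fixed points. The point $z_u$ has a 2D stable manifold $W^S$ and a 1D unstable manifold $W^u(z_u)$. The point $z_\ell$ has a 2D unstable manifold $W^U$ and a 1D stable manifold. Both $W^S$ and $W^U$ are injectively immersed planes, and we always give them the topology of the plane.

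A *closed intersection curve* is a simple closed $C^1$ curve, lying in both planes, along which they cross transversely. It is *equatorial* if it surrounds the fixed point in one of the planes. It is *enclosing* if the disc that it bounds in $W^S$ contains a transverse intersection of $W^u(z_u)$ with $W^S$. The point $z_u$ counts as such an intersection, so a curve that is equatorial in $W^S$ is enclosing. A *pole-to-pole curve* is an invariant curve of transverse intersections running from $z_\ell$ to $z_u$.

A *horseshoe* is a transitive, locally maximal hyperbolic Cantor set. Two hyperbolic periodic orbits are *related* if the unstable manifold of each crosses the stable manifold of the other transversely. A horseshoe is related to $z_u$ if its periodic orbits are. In that case some larger horseshoe contains both. We use standard hyperbolic theory as presented in Ref. [14].

### 2.2 Stretching rates of a trellis

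A *trellis* is a pair $T=(U,S)$ of closed $C^1$ discs $U\subset W^U$ and $S\subset W^S$, containing $z_\ell$ and $z_u$ in their interiors, such that
$$U\subset f(U),\qquad f(S)\subset S .$$
The discs need not bound a region. We grow the trellis by setting $T_N=(f^N(U),S)$.

A *strand* is a path in $M\setminus U$ with both endpoints on $S$. Strands are homotopic if they can be deformed into one another through strands. A *face* is a connected component of $S\setminus U$. The map $f$ takes strands to strands and faces into faces.

One *round* of the lobe dynamics acts on a finite list of strands as follows.

1. Map each strand forward.
2. Replace each image by a homotopic strand that meets $S$ at only finitely many parameter values.
3. Cut the new strand at all of those values.

Starting from one strand $\gamma$, let $b_n(\gamma)$ be the smallest possible number of strands after $n$ rounds. The *1D rate* is
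$$h_1(T)=\sup_\gamma\ \limsup_{n\to\infty}\frac1n\ln b_n(\gamma).$$

This definition formalizes the count of 1D bridges in HLD. Following Collins [6, 7], we use all of $U$ as the obstruction to homotopies, whereas Refs. [8, 10] use selected rings. We do not claim that the two conventions give the same number for each finite trellis. We therefore also study a quantity that depends on no such convention. The *forced entropy* is
$$h_F(T)=\inf_g h_{\rm top}(g),$$
where $g$ ranges over the orientation-preserving homeomorphisms of $M$ that agree with $f$ on $f^{-1}(U)\cup S$. Clearly $h_F(T)\le h_{\rm top}(f)$.

For compact $M$, the *maximal Lyapunov exponent* is
$$\lambda(f)=\lim_{n\to\infty}\frac1n\ln\max_x\|Df^n(x)\| .$$

**Lemma 1.** *For each strand $\gamma$ there is a constant $C$ such that $b_n(\gamma)\le C\,\mathrm{Area}(f^{-n}S)$ for all $n\geq1$. If $M$ is compact and $f$ preserves volume, then $h_1(T)\le\lambda(f)$.*

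*Proof.* After a homotopy, $\gamma$ is an embedded $C^1$ arc that meets the interior of $S$ transversely at its endpoints. Thicken it to a $C^1$ family of disjoint strands $\gamma_s$, indexed by a disc. The area formula, applied to the projection along these strands, gives
$$\int \#(\gamma_s\cap f^{-n}S)\,ds\le C'\,\mathrm{Area}(f^{-n}S).$$
Some $\gamma_s$ therefore meets $f^{-n}S$ at most $C\,\mathrm{Area}(f^{-n}S)$ times. Since $S\subset f^{-1}S\subset\dots\subset f^{-n}S$, we can iterate and cut this strand for $n$ rounds with no further homotopy. This proves the first claim.

For a $3\times3$ matrix $B$ of determinant one, the maximal area expansion of $B^{-1}$ equals $\|B\|$. Use a metric whose volume is the invariant one. Then $\mathrm{Area}(f^{-n}S)\le \mathrm{Area}(S)\max\|Df^n\|$. ∎

### 2.3 Time reversal

Replacing $f$ by $f^{-1}$ exchanges $z_u$ with $z_\ell$ and $U$ with $S$. We define the *2D rate* $h_2(T)$ to be the 1D rate of the trellis $(S,U)$ for $f^{-1}$. It counts the sheets of $f^n(U)$ that a curve is forced to pierce. By Lemma 1, it is a lower bound on the growth rate of $\mathrm{Area}(f^nU)$. The link between surface stretching and reversed curve stretching comes from Ref. [9].

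The forced entropy is unchanged by this exchange. Moreover, $f^{-N}$ carries $(S,f^NU)$ to $(f^{-N}S,U)$, which is the $N$th trellis of $f^{-1}$. Every statement below about $h_1(T_N)$ thus has a reversed version for $h_2(T_N)$.

## 3. Example 1: A trellis with a cage

We begin with the configuration that will replace the resonance zone. A *tube* is a set $A=\tau(D\times[0,1])$, where $D$ is a closed disc and $\tau$ is a $C^1$ embedding. Its *side* is $\tau(\partial D\times[0,1])$, and its *ends* are $\tau(D\times\{0\})$ and $\tau(D\times\{1\})$. A path *traverses* $A$ if it lies in $A$ and joins the two ends.

A tube is a *cage* of $T$ if its side lies in $U$, its ends lie in $S$, and some traversing path avoids $U$. The boundary circle of each end then lies in $U$. Hence a face that meets an end is contained in that end.

We say that $f^n(A)$ *runs through $A$ $k$ times* if there are disjoint compact sets $K_1,\dots,K_k\subset A$ with the following property. For every $i$, every path traversing $f^n(A)$ has a subpath that lies in $K_i$ and traverses $A$. This is a crossing condition of the type introduced by Kennedy and Yorke [15].

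**Proposition 1.** *Suppose that $A,f(A),\dots,f^n(A)$ are cages of $T$ and that $f^n(A)$ runs through $A$ $k$ times. Then $h_1(T)$ and $h_F(T)$ are both at least $(\ln k)/n$.*

*Proof.* A *chain* is a list of strands in which each strand ends in the face where the next begins. We *complete* a chain to a path in $M\setminus U$ by inserting paths within those faces. A chain traverses a tube if some completion does. A round takes chains to chains, because homotopies move endpoints within faces.

After a round, the strands meet $S$ only at their endpoints. Suppose that a subpath of a completion then traverses a cage. Discard any initial or final portion lying in an inserted path. Such a portion lies in an end of the cage. What remains is a completion of a nonempty subchain that traverses the cage.

Now suppose that a chain traverses $f^j(A)$ with $j<n$, and put $B=f^{j+1}(A)$. Define $\theta:M\setminus U\to\mathbb R/\mathbb Z$ to be the $[0,1]$ coordinate of the tube on $B$, and zero elsewhere. This function is continuous because the side of $B$ has been removed.

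The image of the completed chain traverses $B$, so $\theta$ winds once along it. After the round, the new chain has a completion homotopic to this image in $M\setminus U$, with endpoints staying in the ends of $B$. Thus $\theta$ still winds once. Choose a parameter interval on which a lift of $\theta$ passes from one integer to an adjacent integer, taking no integer value in between. The corresponding subpath traverses $B$, and so does a subchain.

After $n$ rounds, a chain traversing $A$ has therefore produced a subchain traversing $f^n(A)$. The sets $K_i$ give $k$ disjoint subchains traversing $A$. Starting with a strand $\gamma$ that traverses $A$, we obtain $b_{mn}(\gamma)\ge k^m$ for all $m$. This proves the bound on $h_1$.

Next let $g$ be as in the definition of $h_F$. For $j<n$, the map $f^{-1}g$ fixes the boundary of $f^j(A)$ pointwise. It preserves orientation, so it cannot exchange the two sides of that boundary. Hence $g(f^jA)=f^{j+1}(A)$, and $G=g^n$ maps $A$ onto $f^n(A)$ and ends onto ends.

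The compact sets $L_i=A\cap G^{-1}(K_i)$ are disjoint. Every path traversing $A$ has a subpath in $L_i$ whose image under $G$ again traverses $A$. By induction and compactness, every sequence of indices is the itinerary of some point through the $L_i$. Thus $G$, restricted to a compact forward-invariant set, has the full $k$-shift as a factor. It follows that $h_{\rm top}(g)\ge(\ln k)/n$. ∎

## 4. Example 2: No closed intersection curve

The ends of a cage are bounded by closed curves. We now show that without closed curves no strand is forced to split, however complicated the trellis may be.

**Theorem 1.** *Suppose that $W^S$ and $W^U$ are everywhere transverse and have no closed intersection curve. Then $h_1(T)=h_2(T)=0$ for every trellis.*

*Proof.* The intersection, viewed in $W^S\times W^U$, is a closed 1D submanifold with no compact component. Hence $S\cap U$ lies in finitely many disjoint compact arcs in the plane $W^S$. The complement of these arcs is connected and dense, so $S\cap U$ does not separate the plane. Every face therefore reaches the edge $\partial S$.

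Put a strand in general position, and let $x$ be one of its interior crossings with $S$. Join $x$ to $\partial S$ within its face. Continue slightly past the edge to a point $y\in W^S\setminus S$, obtaining a path $\alpha$ that avoids $U$.

Take a product neighborhood $S'\times[-\delta,\delta]$ of a slightly larger disc $S'$, so thin that $\alpha\times[-\delta,\delta]$ avoids $U$. We may assume that the strand crosses along $\{x\}\times[-\delta,\delta]$. Replace this segment by the path that follows $\alpha\times\{-\delta\}$, crosses at $y$, and returns along $\alpha\times\{\delta\}$. The replacement is a homotopy in $M\setminus U$, and it removes the crossing.

All interior crossings can be removed in this way, so $b_n(\gamma)=1$ for every $n$. Time reversal gives the statement for $h_2$. ∎

For compact $M$, a *dominated splitting* is a nontrivial continuous invariant splitting $TM=E\oplus F$ for which some $m$ satisfies
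$$\|Df^nv\|\le\tfrac12\|Df^nw\|$$
for all $n\ge m$ and all unit vectors $v\in E_x$, $w\in F_x$. We then call the splitting *$m$-dominated*. The existence of a dominated splitting is a $C^1$-open condition.

**Lemma 2.** *If $f$ has a dominated splitting, then the hypotheses of Theorem 1 hold.*

*Proof.* By time reversal we may assume that $\dim F=1$. At $z_u$, the plane $E$ is the stable plane. At $z_\ell$, the line $F$ lies in the unstable plane.

A vector outside $E$ turns toward $F$ under forward iteration. The tangent planes of $W^S$ converge to $E_{z_u}$ under forward iteration. Hence $W^S$ is everywhere tangent to $E$.

A plane transverse to $F$ turns toward $E$ under backward iteration. The tangent planes of $W^U$ converge to a plane containing $F_{z_\ell}$. Hence $F$ is everywhere tangent to $W^U$.

The two manifolds are therefore transverse. A closed intersection curve would be tangent to $E$, and so transverse to the continuous line field $F$ on the plane $W^U$. The Poincaré–Hopf theorem, applied to the disc that the curve bounds, rules this out. ∎

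For instance, take the product of a hyperbolic automorphism of $\mathbb T^2$ with the identity on a circle. A small volume-preserving perturbation turns two points on a circle of fixed points into saddles $z_u$ and $z_\ell$. Every nearby map has a dominated splitting, so its rates are zero. Its topological entropy is nevertheless positive, because of its action on first homology [16].

## 5. Example 3: One closed intersection curve

We next suppose that a single enclosing curve exists. This is a $C^1$-open condition that can be checked on a finite trellis. Nothing is assumed about the other intersections.

**Theorem 2.** *Suppose that $W^S$ and $W^U$ have an enclosing closed intersection curve. For every trellis $T$ and every horseshoe $\Lambda$ related to $z_u$, there is a constant $C$ such that*
$$\min\{h_1(T_N),\,h_F(T_N)\}\ \ge\ h_{\rm top}(f|_\Lambda)-\frac CN\qquad\text{for all }N\ge1 .$$

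The idea is that the closed curve shrinks under iteration and draws $W^U$ into a thin tube along $W^u(z_u)$. One segment of this tube is a cage for the whole horseshoe.

*Proof.* Enlarge $\Lambda$ so that it contains $z_u$, and put $h=h_{\rm top}(f|_\Lambda)$. We use the inclination lemma in its uniform form. Consider arcs that cross a compact part of $W^S$ with uniform size and angle, and fix a compact arc of $W^u(z_u)$ with $z_u$ in its interior. Sufficiently high iterates of the crossing arcs contain subarcs uniformly $C^1$-close to the fixed arc. These subarcs depend continuously on the crossing arcs.

*Step 1: The tube.* Let $\Delta\subset W^S$ be the disc bounded by the enclosing curve. Let $r\in\Delta$ be a transverse intersection with $W^u(z_u)$. It is an interior point, since $W^u(z_u)$ and $W^U$ are disjoint. By transversality, $\Delta$ has a $C^1$ product neighborhood $\Phi:\Delta\times[-1,1]\to M$ such that
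$$\Phi(x,0)=x,\qquad \Phi(\partial\Delta\times[-1,1])\subset W^U,\qquad \Phi(\{r\}\times[-1,1])\subset W^u(z_u).$$

The horseshoe supplies infinitely many transverse homoclinic points of $z_u$. Choose three of them, $a,w,b$, in this order along $W^u(z_u)$. Choose small disjoint discs $D_a,D_w,D_b\subset W^S$ around them.

For large $m$, each arc $f^m\Phi(x,\cdot)$ contains a subarc $J_x$ that is $C^1$-close to the segment of $W^u(z_u)$ from $a$ to $b$. It runs from $D_a$ to $D_b$ and crosses $D_w$, all transversely. Its endpoints depend on $x$ in a $C^1$ manner, by the implicit function theorem. Thus
$$A=\bigcup_{x\in\Delta}J_x$$
is a tube with its side in $W^U$ and its ends in $W^S$. The traversing arc $J_r$ lies in $W^u(z_u)$ and so avoids $W^U$.

*Step 2: Admissible arcs.* The horseshoe is conjugate to a subshift of finite type. This subshift is mixing because it is transitive and contains a fixed point. Choose $\varepsilon>0$ so that points with different symbols are more than $\varepsilon$ apart.

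Use a metric adapted to $\Lambda$, and fix a small $\rho$. An arc is *admissible at* $y\in\Lambda$ if, in exponential coordinates at $y$, it is the graph of a $C^1$ map of slope at most one from the unstable $\rho$-interval to the stable $\rho$-disc. We take $\rho$ so small that such arcs lie within $\varepsilon/3$ of $y$.

The graph transform provides $\eta>0$ with the following property. If $\alpha$ is admissible at $y$, and $y'\in\Lambda$ is within $\eta$ of $f(y)$, then $f(\alpha)$ contains an arc admissible at $y'$. This arc depends continuously on $\alpha$.

*Step 3: Leaving and reentering the tube.* Every $J_x$ crosses $D_w$ transversely. By the inclination lemma, there is $m_1$ such that each $f^{m_1}(J_x)$ contains an arc admissible at $z_u$, depending continuously on $x$.

Conversely, $J_r$ meets the ends of $A$ transversely at interior points and otherwise lies in the interior of $A$. Any arc sufficiently $C^1$-close to a slight extension of $J_r$ therefore contains a subarc traversing $A$. Since $J_r\subset W^u(z_u)$, the inclination lemma gives $m_2$ with the following property. For every $\alpha$ admissible at $z_u$, the arc $f^{m_2}(\alpha)$ contains a subarc that traverses $A$ and depends continuously on $\alpha$.

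*Step 4: Counting passages.* Consider the allowed words of length $n$ that begin and end with a fixed long block of the symbol of $z_u$. By mixing, there are at least $ce^{nh}$ of them for large $n$, with $c>0$. Extend each word in both directions by that symbol. If the block is long enough, this gives a point $y\in\Lambda$ for which $y$ and $f^n(y)$ are within $\eta$ of $z_u$.

Apply the graph transform along the sequence
$$z_u,\ y,\ f(y),\ \dots,\ f^{n-1}(y),\ z_u ,$$
and combine it with Step 3. Put $n'=m_1+n+1+m_2$. We obtain subarcs $J_x^y\subset J_x$, continuous in $x$, such that $f^{n'}(J_x^y)$ traverses $A$. Since $\Delta$ is connected, the initial points of these images all lie on one end of $A$, and the final points on the other.

Let $L_y=\bigcup_xJ_x^y$. The compact set $f^{m_1+1+j}(L_y)$ lies within $\varepsilon/3$ of $f^j(y)$ for $0\le j<n$. Different words therefore give disjoint sets $L_y$.

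In the coordinates of the tube, $L_y$ is the region between the graphs of two continuous functions on $\Delta$. Any path traversing $A$ has a subpath in $L_y$ joining these graphs, and the image of that subpath under $f^{n'}$ traverses $A$. Taking $K_y=f^{n'}(L_y)$, we conclude that $f^{n'}(A)$ runs through $A$ at least $ce^{nh}$ times.

*Step 5: The finite trellis.* Replace $A$ by a forward iterate whose ends lie in $S$. This preserves the conclusion of Step 4. The side of $A$ lies in $f^{N_0}(U)$ for some $N_0$. For large $N$, choose $n$ so that $n'=N-N_0$. Then $A,\dots,f^{n'}(A)$ are all cages of $T_N$.

Proposition 1 bounds both quantities below by $(nh+\ln c)/n'$. Since $N-n$ is constant, this is at least $h-C/N$. Increasing $C$ covers the remaining values of $N$. ∎

Theorem 2 applies to individual maps, including polynomial maps of $\mathbb R^3$. If $M$ is compact and $f$ is $C^\infty$, Lemma 1 and Yomdin's theorem [17] also give $h_1(T_N)\le h_{\rm top}(f)$. For such a map with an enclosing curve, $h_1(T_N)$ converges to $h_{\rm top}(f)$ whenever the horseshoes related to $z_u$ have entropies approaching $h_{\rm top}(f)$.

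## 6. Example 4: A perturbed spherical vortex

Consider Hill's vortex with an added rigid rotation,
$$X=\big(-xz-y,\ \ -yz+x,\ \ 2x^2+2y^2+z^2-1\big).$$
This field is divergence free and leaves the unit sphere invariant. On the sphere, $\dot z=1-z^2$. The north pole $z_u$ has eigenvalues $-1\pm i$ and $2$, and the south pole $z_\ell$ has eigenvalues $1\pm i$ and $-2$. Away from the poles, both $W^S$ and $W^U$ coincide with the sphere.

Cutting off a vector potential makes $X$ compactly supported without changing it near the unit ball. After rescaling, the model fits inside any volume-preserving chart. We perturb it in two ways.

**Lemma 3.** *Arbitrarily $C^1$-close to the identity, there are volume-preserving diffeomorphisms supported in a given ball that have two saddles with a closed intersection curve.*

*Proof.* Let $\varphi$ be the flow of $X$ for a short time. Choose a ball $B$ centered on the sphere, away from the poles, so small that the nonzero $\varphi$-iterates of its intersection with the sphere avoid $B$. In $B$ take volume-preserving coordinates $(u,v,w)$ in which the sphere is $w=0$.

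Let $Y=\operatorname{curl}(-v\beta,u\beta,0)$, where $\beta(s,w)$ is a bump function and $s=u^2+v^2$. The component of $Y$ normal to the sphere is $2\partial_s(s\beta)$. Choose $\beta$ so that $s\beta(s,0)$ has a nondegenerate maximum at some $s>0$. For a short-time flow $\psi$ of $Y$, the implicit function theorem shows that $\psi(\{w=0\})$ crosses $\{w=0\}$ transversely along a closed curve.

For the map $\psi\circ\varphi$, the disc $\{w=0\}\cap B$ lies in $W^S$, and its image under $\psi$ lies in $W^U$. This gives the required curve. Rescaling to a smaller ball does not increase the $C^1$ distance to the identity. ∎

**Proposition 2.** *On every closed oriented 3-manifold there is a nonempty $C^1$-open set of volume-preserving maps that have a pole-to-pole curve, no equatorial intersection curve, and no dominated splitting.*

*Proof.* Take a volume-preserving flow box in which $X=\partial_u$ and the sphere is $w=0$. Add to $X$ a small multiple of a bump function of $u$ times a compactly supported area-preserving field in $(v,w)$. Choose the latter to be a rotation near the origin. The central orbit remains heteroclinic, and the two manifolds now cross along it at a nonzero angle. This orbit is a pole-to-pole curve for the time-one map $f_0$.

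A compact segment containing both a point and its $f_0$-image in its interior persists as a transverse intersection arc for every nearby map $g$. By local uniqueness, the continued arc contains some point together with its $g$-image. The iterates of the segment between them form a pole-to-pole curve $\zeta$ for $g$.

In each of the two planes, $\zeta$ runs from the fixed point to infinity, so any equatorial curve must meet it. But a closed intersection curve is a compact component of the intersection set, and so cannot meet the connected, unbounded curve $\zeta$.

Finally, the nonreal eigenvalues at $z_u$ exclude a dominated splitting with $\dim E=1$. Those at $z_\ell$ exclude one with $\dim F=1$. ∎

The construction of Ref. [8] cannot be applied to these two fixed points for any map in this set. The next section shows that their trellis generically recovers the full entropy all the same.

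## 7. Example 5: The generic volume-preserving map

Now let $M$ be closed, with a smooth volume form. Let $\mathcal D$ be the Baire space of $C^1$ diffeomorphisms preserving that form. A property is *generic* if it holds on a countable intersection of open dense sets.

**Theorem 3.** *For generic $f\in\mathcal D$, every pair of fixed points $z_u,z_\ell$ as in Sec. 2.1, and every trellis $T$, exactly one of the following holds.*

*(a) The map has a dominated splitting, there is no closed intersection curve, and $h_1(T_N)=h_2(T_N)=0$ for all $N$.*

*(b) The map has no dominated splitting, there is a closed intersection curve, and*
$$\lim_{N\to\infty}h_1(T_N)=\lambda(f),\qquad \lim_{N\to\infty}h_2(T_N)=\lambda(f^{-1}),$$
$$\lim_{N\to\infty}\max\{h_1(T_N),h_2(T_N)\}=\lim_{N\to\infty}h_F(T_N)=h_{\rm top}(f).$$

Section 4 gives an open set on which (a) holds, and Proposition 2 gives one on which (b) holds generically.

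### 7.1 Results from the literature

Let $\mathcal E\subset\mathcal D$ be the interior of the set of maps with no dominated splitting. Together with the open set of maps that have such a splitting, it is dense in $\mathcal D$. The following properties are generic.

- **(G1)** All periodic orbits are hyperbolic, and their stable and unstable manifolds meet transversely [18].
- **(G2)** Periodic orbits of equal unstable dimension are related, and the periodic orbits related to any given one are dense in $M$ [19, 20]. In particular, $W^u(z_u)$ is dense.
- **(G3)** Every ergodic measure is a weak limit of measures on periodic orbits [21, 22].
- **(G4)** If $f\in\mathcal E$, then $h_{\rm top}(f)=\max\{\lambda(f),\lambda(f^{-1})\}$. This is Theorem 1(iii) of Ref. [12] in dimension three.

We also use three perturbation results. Exponents are ordered as $\chi_1\le\chi_2\le\chi_3$.

- **(P1)** [11, Theorems 1 and 4]. Let $f\in\mathcal E$, and let periodic orbits $O_n$ converge to $M$ in the Hausdorff metric. Perturbations of $Df$ along $O_n$, of size tending to zero, can make all three exponents zero. Suppose also that the orbit measures converge to a measure with exponents $\chi_i$. Then such perturbations can instead make the exponents converge to any ordered triple $\chi_i'$ with sum zero, $\chi_1'\ge\chi_1$ and $\chi_3'\le\chi_3$.
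- **(P2)** [13, Theorem 3.1]. A small volume-preserving perturbation of $Df$ along a periodic orbit is realized by a nearby $g\in\mathcal D$. This map has the same orbit and is linear near it in volume-preserving charts.
- **(P3)** [12, Main Theorem]. For every neighborhood of $f$ there is $m$ with the following property. Let a periodic orbit have period at least $m$ and no $m$-dominated splitting. Then some $g\in\mathcal D$ in the neighborhood has a horseshoe whose entropy is at least the sum of the positive exponents of the orbit. The horseshoe and the support of $g\circ f^{-1}$ can be confined to any neighborhood of the orbit.

To pass from (P1) to (P2), divide each perturbed matrix by the cube root of its determinant. This changes the exponents by an amount tending to zero. If their sum was already zero, it does not change them at all.

Property (G2) has a consequence that we use repeatedly. Given a periodic orbit $O$, there are related periodic orbits $O_n\to M$ whose measures converge to that of $O$. To find them, take a $1/n$-dense horseshoe containing $O$. Within it, choose a $2/n$-dense periodic orbit that spends nearly all of its time near $O$. If $O$ has unstable dimension one, we can also arrange that $\chi_3(O_n)\to\chi_3(O)$, since on each horseshoe this exponent is the average of a continuous function.

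### 7.2 Existence of an enclosing curve

**Lemma 4.** *For generic $f\in\mathcal E$, the manifolds $W^S$ and $W^U$ have a closed intersection curve.*

*Proof.* Let $\mathcal O\subset\mathcal E$ consist of the maps for which some two periodic saddles have 2D stable and unstable manifolds crossing transversely along a closed curve. This set is open.

To prove that it is dense, we create a ball of periodic points, following an idea from Ref. [23]. Start with a generic map and periodic orbits $O_n\to M$. By (P1), make the exponents of one such orbit zero. An arbitrarily small further change makes its return eigenvalues distinct roots of unity [13, Proposition 4.1]. By (P2), we obtain a nearby map $g$ whose return map is locally linear and of finite order.

There is then a small ball whose iterates are disjoint until it returns to itself by the identity. Compose $g$ with a map from Lemma 3 supported in this ball. The result belongs to $\mathcal O$.

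Now let $f\in\mathcal O$ satisfy (G2). The two periodic saddles are related to $z_u$ and $z_\ell$, respectively. By the inclination lemma, discs in $W^S$ and $W^U$ approximate any given compact parts of their 2D manifolds in the $C^1$ topology. The transverse closed curve persists for these discs. ∎

**Lemma 5.** *If (G1) and (G2) hold, every closed intersection curve is enclosing.*

*Proof.* Let the curve bound discs $\Delta\subset W^S$ and $\Delta'\subset W^U$. Their sum $Z$ is a cycle modulo 2. The group $H_2(M;\mathbb Z_2)$ is finite, so $Z+f^nZ$ is null-homologous for arbitrarily large $n$. Choose such an $n$ for which $f^n(\Delta)$ has smaller diameter than $\Delta$.

By (G1), the discs $\Delta'$ and $f^n(\Delta')$ meet $\Delta$ in nowhere dense sets. We can therefore find a short arc crossing $\Delta$ once and missing the other three discs. Its endpoints cannot be joined in the complement of the four discs. Otherwise we would obtain a loop having odd intersection number with a null-homologous cycle.

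The four discs thus separate $M$. The connected dense curve $W^u(z_u)$ must meet one of them. It cannot meet $W^U$, so it meets $\Delta$ or $f^n(\Delta)$. By invariance it meets $\Delta$, and by (G1) it does so transversely. ∎

### 7.3 Horseshoes with one unstable direction

Theorem 2 concerns horseshoes of unstable dimension one. To find the limit of $h_1$, we need the supremum $H(f)$ of the entropies of those horseshoes alone.

**Lemma 6.** *For generic $f\in\mathcal E$, we have $H(f)\ge\lambda(f)$.*

*Proof.* Let $P(f)$ be the supremum of $\chi_3$ over periodic saddles of unstable dimension one. Both $P$ and $H$ are taken to be zero if the relevant collection is empty. They are lower semicontinuous because hyperbolic sets persist. We may therefore assume that both are continuous at $f$.

We first show that $P(f)\ge\lambda:=\lambda(f)$. Note that $\lambda>0$, since $f$ has periodic saddles. There is an ergodic measure $\mu$ with $\chi_3(\mu)=\lambda$ [24]. Its exponents sum to zero, so $\chi_1(\mu)\le-\lambda/2$.

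By (G3) and the construction in Sec. 7.1, there are periodic orbits $O_n\to M$ whose measures converge to $\mu$. Apply (P1) and (P2) with the target exponents $(-\lambda/2,-\lambda/2,\lambda)$. We obtain maps $g_n\to f$ for which $O_n$ is eventually a saddle of unstable dimension one, with $\chi_3\to\lambda$. Continuity of $P$ gives $P(f)\ge\lambda$.

We next show that $H(f)\ge P(f)$. Fix a periodic saddle $O$ of unstable dimension one. Choose related orbits $O_n\to M$ whose measures converge to that of $O$, and for which $\chi_3(O_n)\to\chi_3(O)$. The property of being $m$-dominated passes to Hausdorff limits. For each $m$, therefore, $O_n$ eventually has no $m$-dominated splitting.

After passing to a subsequence, (P3) gives maps $g_n\to f$ and horseshoes $K_n$ with
$$\liminf_n h_{\rm top}(g_n|_{K_n})\ge\chi_3(O).\tag{1}$$
Confine $K_n$ and the perturbation to tiny disjoint balls around the points of $O_n$. Orbits in $K_n$ then visit these balls in cyclic order. Consequently the measures of maximal entropy $\nu_n$ on $K_n$ converge to the measure on $O$.

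It remains to determine the unstable dimension of $K_n$. The function
$$-\chi_1(g,\nu)=\inf_j\frac1j\int\ln\|Dg^{-j}\|\,d\nu$$
is upper semicontinuous in the pair $(g,\nu)$. Suppose that infinitely many $K_n$ had unstable dimension two. Along those $n$, Ruelle's inequality [25] for $g_n^{-1}$ would give
$$\limsup_n h_{\rm top}(g_n|_{K_n})\le-\chi_1(O)=\chi_2(O)+\chi_3(O)<\chi_3(O),$$
contradicting Eq. (1). Thus $K_n$ eventually has unstable dimension one. Continuity of $H$ gives $H(f)\ge\chi_3(O)$. ∎

### 7.4 Proof of Theorem 3

We require the generic properties above for both $f$ and $f^{-1}$. We also require that $f$ either have a dominated splitting or belong to $\mathcal E$. In the first case, Lemma 2 and Theorem 1 give (a).

Suppose that $f\in\mathcal E$. Lemmas 4 and 5 give an enclosing closed curve. By (G2), every horseshoe of unstable dimension one is related to $z_u$. Theorem 2 and Lemmas 6 and 1 now yield
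$$\lambda(f)\le H(f)\le\liminf_N h_1(T_N)\le\limsup_N h_1(T_N)\le\lambda(f).$$
Theorem 2 also gives $\liminf_N h_F(T_N)\ge\lambda(f)$.

Time reversal shows that $h_2(T_N)\to\lambda(f^{-1})$ and that $\liminf_N h_F(T_N)\ge\lambda(f^{-1})$. The last two limits in (b) follow from (G4) and the inequality $h_F\le h_{\rm top}(f)$. ∎

## 8. Conclusion

For a generic volume-preserving map of a closed 3-manifold, the 2D manifolds of two fixed points either force no strand to split or determine the full topological entropy in the limit. A single closed intersection curve distinguishes the two cases, and it need not be equatorial. When such a curve exists, every $\varepsilon>0$ has a finite trellis that forces entropy at least $h_{\rm top}(f)-\varepsilon$ in all orientation-preserving homeomorphisms sharing that trellis.

Two questions remain open. In the dominated case, the manifolds of an invariant circle may close up curves that are open in the manifolds of the fixed points, as in Example 3 of Ref. [10]. We have not determined when the enlarged trellis recovers the full entropy. Also, Theorem 3 is a $C^1$-generic statement and does not decide convergence for a specified family, such as the quadratic maps. For such a family, Theorem 2 reduces the forcing of the entropy of all horseshoes related to $z_u$ to finding one enclosing curve.
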